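\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Bk}{\ensuremath{\mathfrak B_\kappa}}
\newcommand{\BA}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title{\bf Finite differences and Corson compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Kubi\'s and Todor\v cevi\'c, extending a theorem of Bandlow,
characterized $\kappa$-Corson compact spaces by means of elementary submodels,
for every uncountable regular $\kappa$. We give a short proof with no induction
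on the weight. All coordinates of the embedding are defined by one formula, a
finite iterated difference along retractions. We also deduce their results on
continuous images, subalgebras and poset Boolean algebras.
\end{abstract}

\noindent{\footnotesize {\bf Mathematics Subject Classification (2020)}
{\bf Primary:} 54D30. {\bf Secondary:} 03E75, 06E15, 54C15.}

\section{Introduction}

Let $K$ be a compact space and let $M$ be a countable elementary submodel with
$K\in M$. Do the continuous functions in $M$ distinguish the points of the
closure of $K\cap M$? For $K=\omega_1+1$ they do not: both
$\delta=M\cap\omega_1$ and $\omega_1$ lie in this closure, while every
continuous function in $M$ is constant on $[\delta,\omega_1]$.
Bandlow~\cite{Ba} proved that the answer is positive for all $M$ exactly when
$K$ is Corson compact. Bonnet, Kubi\'s and Todor\v cevi\'c~\cite[\S2.1]{BKT}
extended this to $\kappa$-Corson compacta, where $\kappa$ is any uncountable
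regular cardinal. Their characterization is Theorem~\ref{main} below.

The difficult implication asks for an embedding of $K$ into a
$\Sigma_\kappa$-product. In~\cite{BKT} it is built by induction on the weight,
along a continuous chain of models. At a successor step a closed set is
collapsed to a point, so one must first show that the hypothesis passes to
continuous images. A related argument of Farah and Magidor~\cite[\S3]{FM} also
relies on continuous images. The shortest construction of this kind known to us
is that of Casarrubias-Segura, Garc\'ia-Ferreira and
Rojas-Hern\'andez~\cite[Theorem~2.6]{CGR}, for spaces with a commutative
retractional skeleton. It replaces quotients by differences of consecutive
retractions. It still needs the transfinite induction, a check that the
hypothesis passes to retracts, and an analysis of the chain at limit ordinals.

In this note we write the coordinates down directly. They are the functions
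\[
 (I-P_n)\cdots(I-P_1)f ,
\]
where $f$ belongs to a model attached to a finite set $t$ of $n$ ordinals, and
$P_i$ is composition with a retraction read off from the $i$-th element of $t$.
Two short claims show that these functions work. The proof has no induction
hypothesis, no transfinite chain of retractions and no limit stages. It uses no
space other than $K$ and no commutation relations between the retractions.
Only compactness and standard facts about elementary submodels are assumed.

Several ingredients are borrowed. Retractions induced by models appear
in~\cite{Ba,KM,BKT}, and the passage from small models to large ones in
Lemma~\ref{retract} is a form of the tightness argument in~\cite[\S3]{FM}.
Retractions indexed by all subsets of a set occur in~\cite[Lemma~2.5]{CGR}.
Taking differences of projections goes back to Amir and
Lindenstrauss~\cite{AL} and, for $\Sigma$-products, to Gul$'$ko~\cite{Gu}.
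Ordering small models so that each initial segment is a finite union of models
is the idea behind Davies trees, see~\cite{So}. Here the usual well-ordering of
finite sets of ordinals has this effect with no tree to construct. Our
contribution is the resulting closed formula, which replaces the classical
recursion, and its direct verification.

\section{$\kappa$-Corson compact spaces}

All spaces are Hausdorff and, except in Remark~\ref{singular}, $\kappa$ is an
uncountable regular cardinal. We write $C(K)$ for the set of continuous real
functions on $K$, and we identify an ordinal with the set of its predecessors.

\begin{definition}
A compact space $K$ is \emph{$\kappa$-Corson} if, for some set $\Gamma$, it
embeds into
\[
 \Sigma_\kappa(\Gamma)=\{x\in[0,1]^\Gamma : |\{\gamma: x(\gamma)\ne0\}|<\kappa\}.
\]
A \emph{$\kappa$-Corson family} is a set $\cF\subseteq C(K)$ that separates the
points of $K$ and satisfies $|\{f\in\cF: f(x)\neq0\}|<\kappa$ for every
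$x\in K$.
\end{definition}

A compact space is $\kappa$-Corson if and only if it has a $\kappa$-Corson
family. Indeed, the coordinates of an embedding form such a family. Conversely,
rescale the members of $\cF$ to take values in $[-1,1]$ and use their positive
and negative parts as coordinates.

\subsection{Stable submodels and Bandlow's property}

We refer to~\cite{Dow} for elementary submodels. Fix a compact space $K$. A
regular cardinal $\theta$ is \emph{big enough} if $\kappa$, $K$, the topology
of $K$ and $C(K)$ belong to $H(\theta)$. By a \emph{model} we mean an
$M\preceq H(\theta)$ that contains $\kappa$ and $K$ (with its topology) and is
\emph{$\kappa$-stable}, that is, $M\cap\kappa$ is an initial segment of
$\kappa$. A model is \emph{small} if $|M|<\kappa$. We use three standard facts.
\begin{itemize}
\item A directed union of models is a model.
\item If $M$ is a model, $A\in M$ and $|A|<\kappa$, then $A\subseteq M$. This
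is because $M$ contains $|A|$, all smaller ordinals, and a bijection from $|A|$
onto $A$.
\item Each $A\subseteq H(\theta)$ with $|A|<\kappa$ is included in a small
model. Take the union of elementary submodels $N_k$, $k<\omega$, of size
$<\kappa$ such that $N_0\supseteq A\cup\{\kappa,K\}$ and
$N_{k+1}\supseteq N_k\cup\sup(N_k\cap\kappa)$.
\end{itemize}

\begin{definition}
For $x,y\in K$ write $x\sim_M y$ if $f(x)=f(y)$ for all $f\in C(K)\cap M$. A
model $M$ is \emph{good} if no two distinct points of $\cl(K\cap M)$ are
$\sim_M$-equivalent. The space $K$ has \emph{Property} \Bk\ if, for every big
enough $\theta$, every small model is good.
\end{definition}

\begin{theorem}[\cite{Ba} for $\kappa=\aleph_1$, \cite{BKT} in general]\label{main}
For a compact space $K$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $K$ is $\kappa$-Corson.
\item[\rm(b)] $K$ has Property \Bk.
\item[\rm(c)] For some big enough $\theta$ and some $p\in H(\theta)$, every
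small model containing $p$ is good.
\end{enumerate}
\end{theorem}

Condition (c) is included for convenience in applications, and it follows
trivially from~(b). We begin with the easy implication, whose proof is the
usual one.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Let $M$ be a small model. By elementarity it contains a $\kappa$-Corson family
$\cF$. For $x\in K\cap M$ the set $\{f\in\cF:f(x)\ne0\}$ belongs to $M$ and has
size $<\kappa$, so it is included in $M$. Thus each $f\in\cF\setminus M$
vanishes on $K\cap M$, and hence on $\cl(K\cap M)$. It follows that $\cF\cap M$
separates the points of $\cl(K\cap M)$.
\end{proof}

The next lemma holds for every compact space.

\begin{lemma}\label{reflect}
Let $M$ be a model and let $A\in M$ be a subset of $K$. Then every $x\in\cl A$
is $\sim_M$-equivalent to a point of $\cl(A\cap M)$.
\end{lemma}

\begin{proof}
If $U\in M$ is an open neighborhood of $x$, then $U\cap A$ is a nonempty
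element of $M$, so it meets $M$. Such sets $U$ are closed under finite
intersections, so some point $y$ lies in all the sets $\cl(U\cap A\cap M)$.
Given $f\in C(K)\cap M$, take $U=f^{-1}[J]$, where $J$ ranges over the rational
open intervals containing $f(x)$. This gives $f(y)=f(x)$.
\end{proof}

\subsection{The embedding}\label{embedding}

In this subsection we assume (c) and fix the corresponding $\theta$ and $p$.

Enumerate $C(K)$ as $\{h_\alpha:\alpha<\lambda\}$, where $\lambda=|C(K)|$. By
recursion on the natural number $|t|$, choose for each finite
$t\subseteq\lambda$ a small model $M_t$ that contains $p$ and each $h_\alpha$
with $\alpha\in t$, and includes $M_s$ for all $s\subsetneq t$. For an
arbitrary $S\subseteq\lambda$ put
\[
 M_S=\bigcup\{M_t: t\subseteq S\text{ finite}\},\qquad K_S=\cl(K\cap M_S),
\]
and abbreviate $\sim_{M_S}$ to $\sim_S$. Each $M_S$ is a model. If
$|S|<\kappa$ then $M_S$ is small, by the regularity of $\kappa$, and therefore
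good.

The family $\cM=\langle M_t: t\in[\lambda]^{<\omega}\rangle$ belongs to
$H(\theta)$. A small model containing $p$ and $\cM$ will be called a
\emph{test model}. Test models are good and contain $\lambda$.

\begin{lemma}\label{retract}
Let $S\subseteq\lambda$.
\begin{enumerate}
\item[\rm(1)] If $N$ is a test model and $S\in N$, then
$K_S\cap N\subseteq K_{S\cap N}$.
\item[\rm(2)] For each $x\in K$ there is a unique point $r_S(x)\in K_S$ with
$r_S(x)\sim_S x$. The map $r_S$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in K_S\cap N$. Lemma~\ref{reflect}, applied to $N$ and
$A=K\cap M_S$, gives $y\in\cl(A\cap N)$ with $y\sim_N x$. Both points lie in
$\cl(K\cap N)$ and $N$ is good, so $x=y$. By elementarity, each member of
$A\cap N$ lies in $M_t$ for some finite $t\subseteq S$ with $t\in N$. Hence
$A\cap N\subseteq M_{S\cap N}$ and $x\in K_{S\cap N}$.

(2) Existence is Lemma~\ref{reflect} for $M_S$ and $A=K$. Suppose $y,z\in K_S$
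and $y\sim_S z$. Take a test model $N$ containing $S,y,z$. Then
$y,z\in K_{S\cap N}$ by (1), and $y\sim_{S\cap N}z$. As $M_{S\cap N}$ is good,
$y=z$. Finally, $r_S$ maps into a compact space and has the closed graph
$\{(x,y)\in K\times K_S: x\sim_S y\}$, so it is continuous.
\end{proof}

By uniqueness, $r_S$ is the identity on $K_S$. It is constant on
$\sim_S$-classes, hence on $\sim_T$-classes for every $T\supseteq S$.

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)}]
Given $t=\{\alpha_1<\dots<\alpha_n\}\subseteq\lambda$, where $n\ge0$, put
\[
 S_i=\{\xi:\xi<\alpha_i\}\cup\{\alpha_{i+1},\dots,\alpha_n\}\qquad(1\le i\le n).
\]
For $f\in C(K)\cap M_t$ define continuous functions
\begin{equation}\label{formula}
 f_0=f,\qquad f_i=f_{i-1}-f_{i-1}\circ r_{S_i},\qquad f^t=f_n .
\end{equation}
We show that the functions $f^t$, for all such pairs $(t,f)$, form a
$\kappa$-Corson family.

\begin{claim}\label{separate}
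The functions $f^t$ separate the points of $K$.
\end{claim}

Order the finite subsets of $\lambda$ by declaring $s<t$ if the largest element
of $s\mathbin\triangle t$ belongs to $t$. This is a well-ordering, namely the
order of the ordinals $\omega^{\alpha_n}+\dots+\omega^{\alpha_1}$. Every finite
subset of $S_i$ precedes $t$, since it omits $\alpha_i$ and its elements above
$\alpha_i$ belong to $t$.

Let $x\ne y$. Take the first $t$ such that some $f\in C(K)\cap M_t$ has
$f(x)\ne f(y)$. By minimality $x\sim_{S_i}y$, so $r_{S_i}(x)=r_{S_i}(y)$, for
every $i$. Each step of~\eqref{formula} therefore subtracts the same number at
$x$ and at $y$. Thus $f^t(x)-f^t(y)=f(x)-f(y)\ne0$, which proves the claim.

\begin{claim}\label{vanish}
If $N$ is a test model and $t\not\subseteq N$, then $f^t$ vanishes on
$K\cap N$.
\end{claim}

Let $i$ be the largest index with $\alpha_i\notin N$, and let
$\delta\le\lambda$ be the least ordinal in $N$ above $\alpha_i$. The set
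$S=\delta\cup\{\alpha_{i+1},\dots,\alpha_n\}$ belongs to $N$. Since
$\alpha_i<\delta$ and $N$ misses the interval $[\alpha_i,\delta)$, we have
\[
 t\cup S_1\cup\dots\cup S_i\subseteq S\qquad\text{and}\qquad S\cap N\subseteq S_i .
\]
By the first inclusion, $f$ and $r_{S_1},\dots,r_{S_i}$ are constant on
$\sim_S$-classes, and hence so is $f_i$. Let $x\in K\cap N$. The point $r_S(x)$
is definable from parameters in $N$, so it belongs to $N$. By
Lemma~\ref{retract}(1) and the second inclusion, it lies in $K_{S_i}$. But
$f_i$ vanishes on $K_{S_i}$, because $r_{S_i}$ is the identity there. Therefore
\[
 f_i(x)=f_i(r_S(x))=0 .
\]
For $j>i$ we have $S_j\in N$, so $r_{S_j}$ maps $K\cap N$ into itself.
By~\eqref{formula}, the functions $f_{i+1},\dots,f_n$ then vanish on $K\cap N$
as well. This proves the claim.

\medskip
Finally, given $x\in K$, take a test model $N$ containing $x$. If $f^t(x)\ne0$,
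then $t\subseteq\lambda\cap N$ by Claim~\ref{vanish}, and so
$f\in M_{\lambda\cap N}$. There are fewer than $\kappa$ such pairs $(t,f)$.
Together with Claim~\ref{separate}, this completes the proof of
Theorem~\ref{main}.
\end{proof}

\subsection{Continuous images}

The following result is due to Gul$'$ko~\cite{Gu} and Michael and
Rudin~\cite{MR} for $\kappa=\aleph_1$, to Bell and Marciszewski~\cite{BM} for
successor cardinals, and to Bonnet, Kubi\'s and Todor\v cevi\'c~\cite{BKT} in
general. Other proofs are given in~\cite{MPZ}. The derivation below is a
variant of the one in~\cite{BKT}, but it now comes after the characterization
and plays no part in its proof.

\begin{corollary}\label{images}
If $K$ is $\kappa$-Corson and $\varphi\colon K\to L$ is a continuous
surjection, then $L$ is $\kappa$-Corson.
\end{corollary}

\begin{proof}
We check (c) for $L$. Let $\theta$ be big enough for both spaces, and let $M$
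be a small model containing $K$, $L$ and $\varphi$. Put $K'=\cl(K\cap M)$. By
elementarity and compactness, $\varphi[K']=\cl(L\cap M)$. So it suffices to
show that if $x_0,x_1\in K'$ and $\varphi(x_0)\sim_M\varphi(x_1)$, then
$\varphi(x_0)=\varphi(x_1)$.

Let $F_0,F_1\in M$ be closed subsets of $K$ with $x_k\in F_k$. The sets
$\varphi[F_0]$ and $\varphi[F_1]$ intersect, since otherwise $M$ would contain
a Urysohn function separating them. By elementarity, the compact set
\[
 \{(a_0,a_1)\in(F_0\cap K')\times(F_1\cap K'):\varphi(a_0)=\varphi(a_1)\}
\]
is nonempty. These sets are directed downwards, so they have a common point
$(a_0,a_1)$. Taking for $F_k$ preimages of closed rational intervals under
functions in $C(K)\cap M$, we see that $a_k\sim_M x_k$. As $M$ is good for $K$,
we get $a_k=x_k$ for $k=0,1$. Hence $\varphi(x_0)=\varphi(x_1)$.
\end{proof}

\section{$\kappa$-Corson Boolean algebras}

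A Boolean algebra $\BA$ is \emph{$\kappa$-Corson} if it has a generating set
$G$ that meets each ultrafilter in fewer than $\kappa$ elements. This holds
exactly when the Stone space $\Ult(\BA)$ is $\kappa$-Corson. Indeed, a family
of clopen sets generates $\BA$ if and only if it separates points, so the
characteristic functions of the members of $G$ form a $\kappa$-Corson family.
Conversely, suppose $\Ult(\BA)\subseteq\Sigma_\kappa(\Gamma)$. For each
$\gamma\in\Gamma$ and all rationals $0<a<b$, choose a clopen set between
$\{x:x(\gamma)\ge b\}$ and $\{x:x(\gamma)>a\}$. These sets form a suitable $G$.

Thus Stone duality turns Corollary~\ref{images} into the following statement.

\begin{corollary}[\cite{BKT}]
Every subalgebra of a $\kappa$-Corson Boolean algebra is $\kappa$-Corson.\qed
\end{corollary}

The \emph{poset algebra} $\BA(P)$ of a partially ordered set $P$ is the algebra
of clopen subsets of the compact space $K\subseteq2^P$ of all upward closed
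subsets of $P$. Interval algebras are a special case. In~\cite[\S4]{BKT} the
next theorem is derived from a bound on the Lindel\"of number of the pointwise
topology. It also follows directly from the easy half of Theorem~\ref{main}.

\begin{theorem}[\cite{BKT}]\label{poset}
If $|\BA(P)|\ge\kappa$, then every generating set of $\BA(P)$ has at least
$\kappa$ elements in some ultrafilter.
\end{theorem}

\begin{proof}
We must show that $K$ is not $\kappa$-Corson. Take a small model $M$ with
$P\in M$ and put $Q=P\cap M$. Since $|P|\ge\kappa$, there is
$a\in P\setminus Q$. Define
\[
 u=\bigcup\{[q,\rightarrow): q\in Q,\ q\ge a\},\qquad
 v=P\setminus\bigcup\{(\leftarrow,q]: q\in Q,\ q\not\ge a\}.
\]
Replacing either union by a finite subunion gives a point of $K\cap M$, so
$u,v\in\cl(K\cap M)$. We have $a\in v\setminus u$, while
\[
 u\cap Q=\{q\in Q:q\ge a\}=v\cap Q .
\]
Each $f\in C(K)\cap M$ depends on a countable set of coordinates. This set may
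be chosen in $M$, and it is then included in $Q$. So $u\sim_M v$, and $M$ is
not good.
\end{proof}

\section{Concluding remarks}

\begin{remark}
For a zero-dimensional $K$, formula~\eqref{formula} can produce Boolean
generators directly. Start with a clopen set $a_0\in M_t$ and put
$a_i=a_{i-1}\mathbin\triangle r_{S_i}^{-1}[a_{i-1}]$. In this case $x\sim_S y$
holds exactly when no clopen set in $M_S$ separates $x$ from $y$. The proofs of
Claims~\ref{separate} and~\ref{vanish} therefore apply with values in
$\mathbb Z/2\mathbb Z$.
\end{remark}

\begin{remark}\label{singular}
Regularity cannot be dropped from Theorem~\ref{main} as stated. If $\kappa$ is
singular, a $\kappa$-stable model includes a cofinal subset of $\kappa$, and
hence all of $\kappa$. So there are no small models and Property \Bk\ holds
vacuously. However, $2^{\kappa^+}$ is not even $\kappa^+$-Corson, by
Theorem~\ref{poset} applied to an antichain. Our argument does not decide
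whether Corollary~\ref{images} holds for singular cardinals, a question raised
in~\cite{BKT}.
\end{remark}

\end{document}
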